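# A short proof of the Chen–Holmer theorem on the quantum Boltzmann limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Holmer derive the quantum Boltzmann equation from $N$-body dynamics at weak coupling, assuming a uniform "cycle regularity" of the marginals. We prove their theorem from one Cauchy–Schwarz estimate and two commutator identities. The proof also shows that the theorem is degenerate: under its hypotheses, either the potential or the limiting density is zero. For the hierarchy as they print it, with coefficient $N$, we need no further hypothesis. For the exact coefficient $N-k$, we also need the velocity integral in the hierarchy to converge on one cycle term, as their argument does.

## 1. Setting and results

Let $\varepsilon=N^{-1/3}$. Particle $j$ has position $x_j\in\mathbb R^3$, microscopic position $y_j=x_j/\varepsilon$ and momentum $P_j=-i\nabla_{y_j}$. For a real, even Schwartz function $\phi$, put
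$$\phi_{jl}=\phi(y_j-y_l),\qquad E_k=\tfrac12\sum_{j\le k}P_j^2,\qquad H=E_N+\sqrt\varepsilon\sum_{j<l}\phi_{jl}.$$
Let $\gamma_N(t)$, $0\le t\le T$, solve $i\varepsilon\partial_t\gamma_N=[H,\gamma_N]$. Here $\gamma_N$ is a quantum state, meaning a nonnegative operator of trace one, and it commutes with permutations of the particles. Its marginals are $\gamma^{(k)}$, and $f_N^{(k)}=W[\gamma^{(k)}]$, where
$$W[\gamma](x,v)=(2\pi)^{-3k}\int e^{-i\xi\cdot v}\,\gamma\big(x+\tfrac{\varepsilon}2\xi,\,x-\tfrac{\varepsilon}2\xi\big)\,d\xi .$$
Tested against a $k$-particle operator $K$ with Schwartz kernel, the BBGKY hierarchy reads
$$\frac{d}{dt}\operatorname{Tr}K\gamma^{(k)}=\frac i\varepsilon\operatorname{Tr}[E_k,K]\gamma^{(k)}+\frac i{\sqrt\varepsilon}\sum_{j<l\le k}\operatorname{Tr}[\phi_{jl},K]\gamma^{(k)}+\frac{i(N-k)}{\sqrt\varepsilon}\sum_{j\le k}\operatorname{Tr}[\phi_{j,k+1},K]\gamma^{(k+1)}.\tag{1}$$
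The last term is called the $B$ term. In [CH, (1.6)] it has coefficient $N$ in place of $N-k$.

### The theorem

Let $S_k$ act by permuting coordinates, and put $(U_\sigma\psi)(x)=\psi(\sigma^{-1}x)$. Up to constant factors, the cycle coordinates of [CH, §1.1] are the Wigner coordinates of a kernel whose first argument has been permuted. The *cycle regularity condition* of [CH] therefore contains the following condition, which is the only part we use.

**(R)** There is $s>1$ such that, for all $k,N,t$, one can write $\gamma^{(k)}=\sum_{\sigma\in S_k}U_\sigma\gamma_\sigma$, where the functions $g_\sigma=W[\gamma_\sigma]$ satisfy
$$\|\Lambda g_\sigma\|_{L^2_{x,v}}\le C_k,\qquad \|\Lambda g_I\|_{L^2_xL^1_v}\le C_k,\qquad \Lambda=\prod_{j\le k}\langle\nabla_{x_j}\rangle^s .$$
Here $I$ is the identity permutation, and $C_k$ is independent of $N$ and $t$.

**Theorem CH** ([CH, Theorem 1.1]). *Let $\hat\phi$ vanish to first order at $0$, and let the marginals $f_N^{(k)}$ satisfy the hierarchy [CH, (1.6)]. Assume:*

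*(i) $f_N^{(k)}(0)\rightharpoonup f_0^{\otimes k}$ weakly in $L^2$ for all $k$, with $f_0\in H^{1+}_xL_v^{2,1/2+}$;*

*(ii) $f_N^{(k)}\ge0$ on $[0,T]$;*

*(iii) cycle regularity holds on $[0,T]$.*

*Then $f_N^{(k)}(t)\rightharpoonup f(t)^{\otimes k}$ weakly in $L^2$ for all $k$ and all $t\in[0,T]$. Here $f(t)\in H^{1+}_xL_v^{2,1/2+}$, $f(0)=f_0$, and*
$$(\partial_t+v\cdot\nabla_x)f=Q(f,f),$$
*where $Q$ is the Boltzmann operator with kernel $\frac1{8\pi^2}|r|\,|\hat\phi(rn)|^2$, $r=n\cdot(v-u)$, $n\in\mathbb S^2$. If $f_0\in L^1$, then the limits are in $L^1$.*

### Previous work

Benedetto, Castella, Esposito and Pulvirenti proved convergence of a subseries of the Duhamel expansion [B1], and then term-by-term convergence [B2]. They also observed that the interaction terms of the hierarchy tend to zero on smooth functions. Chen and Guo [CG] identified the limiting hierarchy under $W^{4,1}$ bounds. Recently Madsen, Nam, Spohn and Tran [MNST] treated a different problem, equilibrium time correlations of lattice fermions.

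The only proof of Theorem CH known to us is the original one. It uses a second Duhamel iterate, remainder estimates in four Fourier representations, Littlewood–Paley theory, Strichartz estimates, the Hewitt–Savage theorem and the Klainerman–Machedon board game. We use none of these, and no result of [CH].

### What is new

**Theorem 1.** *Let $\phi\not\equiv0$ be real, even and Schwartz. Assume (R) and at least one of the following.*

*(a) The marginals satisfy the hierarchy as printed in [CH], with coefficient $N$.*

*(b) For $k=3$, the term $g_{(12)}$ is integrable in $v_3$: for some $m$,*
$$\sup_{N,t}\big\|\langle(v_1,v_2)\rangle^{-m}\Lambda g_{(12)}\big\|_{L^2_xL^1_v}<\infty .$$

*Then $f_N^{(k)}(t)\rightharpoonup0$ weakly in $L^2$ for all $k$ and all $t\in[0,T]$.*

Hypotheses (i) and (ii), the vanishing of $\hat\phi$ at $0$, and the symmetry and "jitter" conditions in (iii) are not needed.

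**Proof of Theorem CH.** If $\phi\equiv0$, then $Q=0$ and $f_N^{(k)}(t,x,v)=f_N^{(k)}(0,x-tv,v)$. All assertions hold with $f=f_0(x-tv,v)$, since this shear preserves the norms involved. If $\phi\not\equiv0$, Theorem 1 at $t=0$ gives $f_0=0$, and all assertions hold with $f=0$. ∎

**Scope.** Condition (a) is a hypothesis of Theorem CH, so the printed theorem is proved in full. However, the coefficient $N$ is presumably meant as a harmless substitute for $N-k$ (compare [CG, §1]), and taken literally it forces the $B$ term to vanish. We do not want to rest on that. Case (b) proves the same conclusion for the exact hierarchy (1), with the $B$ term present.

The $B$ term integrates over $v_3\in\mathbb R^3$, and the $L^2$ bounds of [CH] do not define this integral on $g_{(12)}$. They state the $L^1_v$ bound for $g_I$ only, but their argument also needs a bound of type (b). Their Lemma 3.2 and Propositions 3.4 and 3.5 have an $L^1_v$ norm, or the corresponding trace norm, on the right-hand side. The remainder containing this integral is one whose treatment they omit [CH, §2.3.1].

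For the exact hierarchy with no control at all on this integral, we have not proved Theorem 1. Section 6 gives an alternative to (b), and what we can prove from (R) alone.

**Idea of the proof.** Under (R), the state seen at the microscopic scale commutes with the kinetic energy up to $o(\sqrt\varepsilon)$. Its time average nearly commutes with $H$. So in the limit it commutes with the potential energy. This makes the mean square force vanish, which is possible only in the vacuum.

Averaging to obtain a stationary local state is standard in hydrodynamic limits [OVY]. The force identity is of hypervirial type [Hi].

## 2. The estimate

From now on, kernels $K(u,w)$ are taken in the momentum representation. Test operators have kernels independent of $\varepsilon$. Multiplication by $\psi(y_1,\dots,y_k)$ has kernel $(2\pi)^{-3k}\hat\psi(u-w)$. The Fourier transform of $g_\sigma$ in $x$ is
$$\hat g_\sigma(\eta,v)=\gamma_\sigma\big(v+\tfrac\varepsilon2\eta,\;v-\tfrac\varepsilon2\eta\big).$$

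Let $\chi$ be the standard Gaussian probability density on $\mathbb R^3$, and write $\Sigma u=\sum_ju_j$. We average the state over translations:
$$\rho(t)=\int\chi(z)\,e^{iz\cdot\Sigma P/\varepsilon}\,\gamma_N(t)\,e^{-iz\cdot\Sigma P/\varepsilon}\,dz .$$
This is again a permutation-invariant state. It solves the same equations as $\gamma_N$, because $H$ is translation invariant. Its marginals are
$$\rho^{(k)}(w,u)=\hat\chi\big(\Sigma(u-w)/\varepsilon\big)\,\gamma^{(k)}(w,u).$$
Define
$$G_{N,\sigma}(t,v)=\int\hat\chi(-\Sigma\eta)\,\hat g_\sigma(\eta,v)\,d\eta .$$
Put $\beta=\frac12\min(s-1,1)$ and $\alpha_1=1$, $\alpha_2=\frac12+\beta$, $\alpha_3=\beta$.

**Lemma 2.** *Assume (R) and let $k\le3$. Then $\|G_{N,\sigma}\|_{L^2}+\|G_{N,I}\|_{L^1}\le C$. Moreover, uniformly in $t$,*
$$N^k\operatorname{Tr}K\rho^{(k)}=\sum_{\sigma\in S_k}\int K(v,\sigma v)\,G_{N,\sigma}(v)\,dv+O(\varepsilon^{\alpha_k})\tag{2}$$
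*in each of the following cases.*

1. *$K$ has a Schwartz kernel.*
2. *$K=[\phi_{jk},L]$, where $j<k$ and $L$ acts on the first $k-1$ particles with Schwartz kernel. If $k=3$, we assume (b) here.*

*In both cases the function $v\mapsto K(v,\sigma v)$ is in $L^2$.*

**Proof.** Let $M(\eta)=\hat\chi(-\Sigma\eta)\prod_j\langle\eta_j\rangle^{-s}$. We claim that
$$\langle\eta\rangle^{\alpha_k}M\in L^2(\mathbb R^{3k}).\tag{3}$$
This is clear for $k=1$. For $k=2$ the function is at most $C\langle\Sigma\eta\rangle^{-2}\langle\eta_1\rangle^{\alpha_2-2s}$, and $2s-\alpha_2>\frac32$. For $k=3$ its squared norm is at most $\int|\hat\chi|^2\,(r*r*r)$, where $r=\langle\cdot\rangle^{-2(s-\beta)}$. Since $r\in L^{3/2}(\mathbb R^3)$, Young's inequality shows that $r*r*r$ is bounded. This proves (3).

By Plancherel, $G_{N,\sigma}(v)=\int\hat M(x)\,\Lambda g_\sigma(x,v)\,dx$. The bounds on $G_{N,\sigma}$ follow from (R) and Cauchy–Schwarz in $x$.

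*Case 1.* Insert the decomposition (R) in $\operatorname{Tr}K\rho^{(k)}=\iint K(u,w)\rho^{(k)}(w,u)\,du\,dw$. In the term indexed by $\sigma$, substitute $u=v-\frac\varepsilon2\eta$ and $w=\sigma(v+\frac\varepsilon2\eta)$. The Jacobian is $\varepsilon^{3k}=N^{-k}$, so
$$N^k\operatorname{Tr}K\rho^{(k)}=\sum_\sigma\iint M(\eta)\,K_\sigma(\varepsilon\eta,v)\,\widehat{\Lambda g_\sigma}(\eta,v)\,d\eta\,dv,\tag{4}$$
where $K_\sigma(\theta,v)=K\big(v-\frac\theta2,\sigma(v+\frac\theta2)\big)$.

Replacing $K_\sigma(\varepsilon\eta,v)$ by $K_\sigma(0,v)$ gives the main term of (2). The map $\theta\mapsto K_\sigma(\theta,\cdot)\in L^2_v$ is bounded and Lipschitz, so
$$\|K_\sigma(\varepsilon\eta,\cdot)-K_\sigma(0,\cdot)\|_{L^2_v}\le C|\varepsilon\eta|^{\alpha_k}.$$
By Cauchy–Schwarz and (3), the error is $O(\varepsilon^{\alpha_k})$.

*Case 2.* Write $u'=(u_1,\dots,u_{k-1})$ and $h=u_k-w_k$, and let $h_j$ be the vector with $h$ in slot $j$ and zeros elsewhere. Then
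$$K(u,w)=(2\pi)^{-3}\hat\phi(h)\,\big[L(u'+h_j,w')-L(u',w'-h_j)\big].\tag{5}$$
This is a Schwartz function of $(u',w',h)$ that vanishes at $h=0$. We again estimate each term of (4).

If $\sigma(k)\ne k$, then every $v_l$ occurs among the arguments $u',w'$, shifted by $\pm\theta_l/2$. So $\theta\mapsto K_\sigma(\theta,\cdot)\in L^2_v$ is still bounded and Lipschitz, and the argument of Case 1 applies.

If $\sigma(k)=k$, then $K_\sigma$ is a Schwartz function of $(\theta,v')$, independent of $v_k$, with $K_\sigma(0,\cdot)=0$. Here either $\sigma=I$, or $k=3$ and $\sigma=(12)$. By (R) or (b),
$$\langle v'\rangle^{-m}\int\Lambda g_\sigma\,dv_k\quad\text{is bounded in }L^2_xL^1_{v'}\subset L^2_xH^{-4}_{v'} .$$
Also $\theta\mapsto\langle v'\rangle^mK_\sigma(\theta,\cdot)\in H^4_{v'}$ is bounded and Lipschitz. So we integrate in $v_k$ first and apply the same argument with the pairing of $H^4$ and $H^{-4}$.

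It remains to justify (4) in Case 2. Take $\kappa\in C_c^\infty$ equal to $1$ on the unit ball, and multiply (5) by $\kappa((u_k+w_k)/R)$. This gives the Schwartz kernel of
$$K^R=(2\pi)^{-3}\int\hat\kappa(\xi)\,e^{i\xi\cdot P_k/R}\,K\,e^{i\xi\cdot P_k/R}\,d\xi ,$$
so (4) holds for $K^R$. As $R\to\infty$, the operators $K^R$ stay bounded and tend strongly to $K$, so the left side converges. The right side converges by dominated convergence in the norms just used. ∎

## 3. The local limit state

In Sections 3–5 we assume the hypotheses of Theorem 1. Let $\bar\rho=\frac1T\int_0^T\rho(t)\,dt$, and let $\bar G_{N,\sigma}$ be the time average of $G_{N,\sigma}$. (Measurability of the decomposition in $t$ is not needed. One may use instead a Riemann sum so fine that the corresponding sum for $\rho$ is within $N^{-4}$ of $\bar\rho$ in trace norm.)

Every subsequence has a further subsequence along which $\bar G_{N,\sigma}\rightharpoonup G_\sigma$ in $L^2$, for all $k\le3$ and $\sigma\in S_k$. Fix one. Then $G_I\in L^1$, and for the operators of Lemma 2,
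$$N^k\operatorname{Tr}K\bar\rho^{(k)}\longrightarrow\omega(K):=\sum_{\sigma\in S_k}\int K(v,\sigma v)\,G_\sigma(v)\,dv .\tag{6}$$

**Lemma 3.** *$|G_\sigma|\le G_I$ almost everywhere.*

**Proof.** Let $a\in C_c^\infty(\mathbb R^{3k})$ be supported in a ball that is disjoint from its images under all nontrivial permutations. Since $\bar\rho^{(k)}$ is nonnegative and commutes with $U_\sigma$,
$$|\langle U_\sigma a,\bar\rho^{(k)}a\rangle|\le\langle a,\bar\rho^{(k)}a\rangle .$$
By (6) this gives $\big|\int|a|^2G_\sigma\big|\le\int|a|^2G_I$. Now apply Lebesgue's differentiation theorem. ∎

Thus every $G_\sigma$ is integrable, and the formula in (6) defines $\omega(K)$ for every bounded continuous kernel. This extension is continuous under bounded pointwise convergence of kernels. By approximation, it is invariant under relabelling the particles.

**Lemma 4.** *For every two-particle operator $K$ with Schwartz kernel,*
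$$\omega([\phi_{12},K])+\omega([\phi_{13}+\phi_{23},K])=0\tag{7}$$
*in case (b). In case (a), $\omega([\phi_{12},K])=0$.*

**Proof.** Take (1) for $\rho$ with $k=2$, multiply by $N^2\sqrt\varepsilon$, and average over $[0,T]$. By Lemma 2, the left side is $O(\sqrt\varepsilon)$.

The kernel of $[E_2,K]$ is $\frac12(|u|^2-|w|^2)K(u,w)$, which vanishes when $w=\sigma u$. By Lemma 2, the kinetic term is therefore $O(\varepsilon^{\alpha_2-1/2})=O(\varepsilon^\beta)$.

In case (b), the two remaining terms converge by (6), which gives (7). In case (a), equation (1) holds with both coefficients $N$ and $N-2$, so its last term is zero. ∎

## 4. The local limit state is the vacuum

Let $\partial$ be the derivative in the first coordinate direction of $\mathbb R^3$, and let $p_j$ be the corresponding component of $P_j$. Put
$$A=\chi(y_1)\,\partial\phi(y_1-y_2),\qquad A'=\chi(y_1)\,\partial^2\phi(y_1-y_2).$$
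Both are real, nonzero Schwartz functions on $\mathbb R^6$. For a two-particle operator $X$, we write $X_{1j}$ for its copy acting on particles $1$ and $j$.

We need commutators with the unbounded operators $p_j$. Let $\psi(y_1,y_2)$ be Schwartz, with kernel $\Psi(u-w)$, and let $b=b(P_1,P_2)$. Let $V$ be $\phi_{12}$ or $A$, and write $V=\int e^{ih\cdot y}d\mu(h)$, so that $\int|h|\,d|\mu|<\infty$. The kernels of $[V,b]\psi$ and, by (5), of $[\phi_{j3},b]\psi$ are
$$\int\big(b(u-h)-b(u)\big)\Psi(u-h-w)\,d\mu(h),\qquad \frac{\hat\phi(h)}{(2\pi)^3}\big(b(u'+h_j)-b(u')\big)\Psi(u'+h_j-w').\tag{8}$$
Both converge boundedly and pointwise when $b$ converges pointwise with bounded Lipschitz constants. A linear function $\ell$ is such a limit of the compactly supported functions $\ell(v)\kappa(v/R)$.

**Step 1: the mean square force vanishes.** Apply Lemma 4 to $K=b(P_1,P_2)\,\chi(y_1)A$ with $b\in C_c^\infty(\mathbb R^6)$, and let $b\to p_1$ using (8). We have $[\phi_{1j},p_1]=i\,\partial\phi(y_1-y_j)$ and $[\phi_{23},p_1]=0$. In case (b) we obtain
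$$\omega(A_{12}^2)+\omega(A_{13}A_{12})=0 .\tag{9}$$
In case (a) we obtain $\omega(A^2)=0$, and we go directly to Step 3.

**Step 2: a second commutator removes the three-particle term.** Consider two-particle operators with smooth kernels that are $O(\langle u-w\rangle^{-7})$. For two such operators define
$$(X,Y)=\omega(X_{12}^*Y_{12})+\omega(X_{13}^*Y_{12}).$$
Both products have bounded continuous kernels. If the kernel of $X$ has compact support, then (6) gives
$$(X,X)=\lim\;N\operatorname{Tr}\Big[\Big(\sum_{j=2}^NX_{1j}\Big)^*\Big(\sum_{j=2}^NX_{1j}\Big)\bar\rho\Big]\ge0 .$$
Cutting off the kernel and using dominated convergence, we get $(X,X)\ge0$ on the whole class.

Equation (9) says that $(A,A)=0$. By Cauchy–Schwarz, $(A,Y)=(Y^*,A)=0$ for every $Y$ in the class.

Take $Y=b(P_2)A'$ with $b\in C_c^\infty(\mathbb R^3)$. Then $Y_{12}$ commutes with $A_{13}$. Exchanging the labels $2$ and $3$ gives
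$$\omega(Y_{13}A_{12})=\omega(Y_{12}A_{13})=\omega(A_{13}Y_{12}).$$
The three-particle terms therefore cancel in the following difference:
$$0=(A,Y)-(Y^*,A)=\omega\big([A,b(P_2)]\,A'\big).$$
Let $b\to p_2$ using (8). Since $[A,p_2]=-iA'$, we conclude that $\omega(A'^2)=0$.

**Step 3: there are no pairs.** In either case, $\omega(q)=0$ for a nonzero Schwartz function $q(y_1,y_2)\ge0$. With $\sigma=(12)$, Lemma 3 gives
$$0=\int\big[\hat q(0)\,G_I(v)+\hat q(v-\sigma v)\,G_\sigma(v)\big]\,dv\ \ge\ \int\big(\hat q(0)-|\hat q(v-\sigma v)|\big)\,G_I(v)\,dv .$$
Since $|\hat q(\theta)|<\hat q(0)$ for $\theta\ne0$, it follows that $G_I=G_\sigma=0$. So $\omega$ vanishes on two-particle operators.

**Step 4: there are no particles.** Let $G\ge0$ be the function $G_I$ for $k=1$. Let $e_1,e_2,\dots$ be the Hermite basis of $L^2(\mathbb R^3_v)$, and let $\Pi$ be the projection onto the span of $e_1,\dots,e_r$. Then
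$$0\le\operatorname{Tr}\Big(\sum_{j=1}^N\Pi_j-1\Big)^2\bar\rho=1-N\operatorname{Tr}\Pi\bar\rho^{(1)}+N(N-1)\operatorname{Tr}(\Pi\otimes\Pi)\bar\rho^{(2)} .$$
By Step 3, the last term tends to zero. Hence $\sum_{l\le r}\int|e_l|^2G\le1$ for every $r$, and multiplication by $\min(G,1)^{1/2}$ is a Hilbert–Schmidt operator. A compact multiplication operator on $L^2(\mathbb R^3)$ is zero, so $G=0$.

## 5. End of the proof of Theorem 1

For a real Schwartz function $a$, let $D$ be the one-particle operator with kernel $a(u)a(w)$. Put
$$n_N(t)=N\operatorname{Tr}D\rho^{(1)}(t)=(2\pi)^3\operatorname{Tr}\,a(P)\chi(x)a(P)\,\gamma^{(1)}(t)\ \ge0 .$$
The subsequence in Section 3 was arbitrary, so Step 4 shows that $\int_0^Tn_N\,dt\to0$ along the full sequence.

We next bound $n_N'$, using (1) with $k=1$. The kernel of $[E_1,D]$ vanishes on the diagonal, so the kinetic term is $O(1)$ by Lemma 2.

For the $B$ term, we may assume that $G_{N,(12)}$ is symmetric in $v_1,v_2$. Indeed, replacing each two-particle $\gamma_\sigma$ by $\frac12(\gamma_\sigma+U_{(12)}\gamma_\sigma U_{(12)})$ preserves (R). By (5), the kernel of $[\phi_{12},D]$ vanishes at $(v,v)$. At $(v,(12)v)$ it equals
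$$(2\pi)^{-3}\hat\phi(v_2-v_1)\big(a(v_2)^2-a(v_1)^2\big),$$
which is antisymmetric. (This cancellation also underlies [CH, Corollary 3.13].) The main term in (2) is therefore zero, and
$$\varepsilon^{-1/2}N(N-1)\operatorname{Tr}[\phi_{12},D]\rho^{(2)}=O(\varepsilon^\beta).\tag{10}$$
So the functions $n_N$ are nonnegative and uniformly Lipschitz, and their integrals tend to zero. Hence $n_N\to0$ uniformly on $[0,T]$.

To return to Wigner functions, recall that $\int\psi f_N^{(k)}=\operatorname{Tr}\operatorname{Op}(\psi)\gamma^{(k)}$, where $\operatorname{Op}$ is the Weyl quantization. If $\psi=\int e^{i(\eta\cdot x+\xi\cdot v)}d\mu$ for a finite measure $\mu$, then $\operatorname{Op}(\psi)=\int e^{i(\eta\cdot x+\xi\cdot P)}d\mu$. These unitaries multiply like their symbols, up to phases that tend to $1$ as $\varepsilon\to0$. For such symbols, $\operatorname{Op}(\psi)$ is thus uniformly bounded, and dominated convergence gives
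$$\|\operatorname{Op}(\psi)\operatorname{Op}(\psi')-\operatorname{Op}(\psi\psi')\|\to0 .\tag{11}$$

Take $a>0$ and $Z=\chi(x_1)^{1/2}a(P_1)$. Given $\psi\in C_c^\infty(\mathbb R^{6k})$, put $\psi'=\psi/(\chi(x_1)^{1/2}a(v_1))$. By (11) and Cauchy–Schwarz,
$$\Big|\int\psi f_N^{(k)}(t)\Big|\le\big|\operatorname{Tr}\operatorname{Op}(\psi')Z\gamma^{(k)}(t)\big|+o(1)\le C\,n_N(t)^{1/2}+o(1)\longrightarrow0 .$$
Finally, $\|f_N^{(k)}(t)\|_{L^2}\le k!\,C_k$ by (R), because $W$ is a multiple of an isometry on Hilbert–Schmidt operators. Therefore $f_N^{(k)}(t)\rightharpoonup0$ in $L^2$. ∎

## 6. Complements

These remarks are not used above.

**The absence of collisions is forced by the statement.** Loschmidt's reversibility argument gives an independent check. The hierarchy and hypotheses (ii) and (iii) are invariant under $(t,v)\mapsto(T-t,-v)$. The conclusion of Theorem CH at time $T$ is hypothesis (i) for the reversed dynamics. Applying the theorem in both directions gives
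$$Q(f,f)=(\partial_t+v\cdot\nabla_x)f=-Q(f,f).$$
So Theorem CH itself implies $Q(f,f)=0$, with either coefficient and however it is proved.

**Velocity moments can replace (b).** Theorem 1 also holds for the exact hierarchy under (R) and
$$\sup_{N,t}\operatorname{Tr}|P|^{n}\gamma^{(1)}<\infty\quad\text{for every }n.$$
Indeed, (b) was used only in Case 2 of Lemma 2 with $k=3$, where an error $o(1)$ suffices. Take $R=\varepsilon^{-\beta/2}$. The argument of Case 1 applies to $K^R$, with error $O(R^{3/2}\varepsilon^\beta)=o(1)$, and $K^R(v,\sigma v)\to K(v,\sigma v)$ in $L^2$. The operators $K-K^R$ are uniformly bounded, and their kernels vanish for $|u_3|,|w_3|\le R/2$. By Cauchy–Schwarz and the moment bounds,
$$N^3\big|\operatorname{Tr}(K-K^R)\rho^{(3)}\big|\le CN^3\big(\operatorname{Tr}\mathbf 1_{|P|>R/2}\,\gamma^{(1)}\big)^{1/2}\to0 .$$

**What follows with no control of the $v_3$ integral.** For the exact hierarchy, (R) and (i) alone imply
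$$f_N^{(1)}(t)\rightharpoonup f_0(x-tv,v)\qquad\text{for all }t\in[0,T].$$
To see this, note that (10) uses only (R), and that its proof works for any Schwartz function $\chi$. Also $\frac i\varepsilon[E_1,\chi(x)]=\frac12(P\cdot\nabla\chi+\nabla\chi\cdot P)$. For $\psi=\chi(x)a(v)^2$, equations (1), (10) and (11) then give, uniformly in $t$,
$$\int\psi f_N^{(1)}(t)-\int\psi f_N^{(1)}(0)=\int_0^t\!\!\int(v\cdot\nabla_x\psi)\,f_N^{(1)}\,dt'+o(1).$$
Such $\psi$ span a dense subspace of the Schwartz space, and $f_N^{(1)}$ is bounded in $L^2$. By Arzelà–Ascoli, subsequences converge weakly, uniformly in $t$. Each limit solves the free transport equation with datum $f_0$, and so equals $f_0(x-tv,v)$.
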